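\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}

\begin{document}

\begin{frontmatter}

\title{Manifolds whose integral cohomology has a prescribed even period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, every even number $k$ is realized as the minimal period of the integral cohomology ring of closed simply connected smooth manifolds of arbitrarily large dimension. For $k\geq 4$ we construct two families. The first consists of $(k-2)$-connected rational homology spheres, which contain submanifolds as highly connected as those arising in positive curvature. The second has torsion-free cohomology. As an application, the integral periodicity conjecture attributed to Wilking is disproved, and the possible minimal periods in large dimensions are determined. In particular, the conclusion of Kennard's four periodicity theorem fails with integer coefficients, however large the dimension is compared with the period.
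\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Periodic cohomology rings play a central role in the topology of positively curved manifolds. In 2003, Wilking \cite{Wilking} proved that two transverse closed totally geodesic submanifolds of such a manifold meet in a submanifold $N$ whose inclusion into the smaller of the two is $(\dim N)$-connected. He also observed that an inclusion of this kind makes the cohomology periodic.

To be precise, let $M$ be a closed simply connected $n$-manifold, let $R$ be a commutative ring and let $0<k<n$. A class $x\in H^k(M;R)$ \emph{induces periodicity} if the map
\begin{align}
x\cup - : H^i(M;R)\longrightarrow H^{i+k}(M;R) \label{eq:periodic}
\end{align}
is surjective for $0\leq i<n-k$ and injective for $0<i\leq n-k$. The ring is then called \emph{$k$-periodic}, and the least such $k$ is its \emph{minimal period}. The zero class is allowed, so spheres have minimal period $1$. If a closed oriented submanifold $N^{n-k}\subset M$ has $(n-k)$-connected inclusion, then its Poincar\'e dual induces periodicity over $\Z$ \cite[Lemma 2.2]{Wilking}.

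The standard examples of large dimension are
\[
S^n,\qquad \CP^m,\qquad \HP^m,\qquad S^3\times\HP^m,\qquad S^2\text{-bundles over }\HP^m .
\]
A conjecture attributed to Wilking (compare the surveys \cite{Grove,Ziller}) predicts that, when $n$ is large compared with $k$, every $k$-periodic integral cohomology ring is accounted for by such a list. The exact list does not matter here. All these rings are $4$-periodic, and we shall disprove even this consequence of the conjecture.

The main positive result is the four periodicity theorem of Kennard \cite{Kennard}: if $H^*(M;\Z)$ is $k$-periodic and $3k\leq n$, then $H^*(M;\mathbb{Q})$ is $4$-periodic. To see why the conclusion is only rational, let us recall his argument. In a sufficiently long range, Steenrod operations show that the minimal period is a power of $2$ over $\F_2$, and has the form $2\lambda p^r$ with $\lambda\mid p-1$ over $\F_p$ for odd $p$. The periods at $2$ and at $3$ both pass to rational cohomology, and their greatest common divisor divides $4$. This comparison gives no control at the primes $p\geq 5$.

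Later, Nienhaus \cite{Nienhaus} improved the four periodicity theorem, and Kennard, Mouill\'e and Nienhaus \cite{KMN} extended it to partial periodicity. Harper and Kennard \cite{HK} used secondary operations to prove special cases of Kennard's conjecture on mod $p$ periods, which would extend Adams' theorem \cite{Adams}. For a recent geometric use of four-periodic rings, see \cite{NW}. As far as we know, this work leaves the following two problems open:
\begin{enumerate}
\item[(i)] Which integers occur as the minimal period of $H^*(M;\Z)$ for closed simply connected manifolds $M$ of arbitrarily large dimension?
\item[(ii)] Is the minimal period at most $4$ under a further hypothesis, namely that the periodicity comes from a highly connected submanifold, or that the cohomology is torsion-free?
\end{enumerate}

We solve (i), and we answer (ii) in the negative for each of the two hypotheses.

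The following conventions are used throughout. Manifolds are smooth, and homology and cohomology are integral unless coefficients are shown. An inclusion $N\subset M$ is $m$-connected if $\pi_i(M,N)=0$ for $i\leq m$. For a vector bundle $\xi$, we write $D(\xi)$ and $S(\xi)$ for its disk and sphere bundles, and $j\xi$ for the sum of $j$ copies of $\xi$.

\begin{theorem}\label{thm:torsion}
Let $k=2\lambda\geq 4$, let $p\equiv 1 \pmod{\lambda}$ be a prime, and let $j\geq 2$. There is a closed $(k-2)$-connected manifold $M_j$ of dimension $n=kj-1$, with a class $x\in H^k(M_j)$, such that
\begin{align}
H^i(M_j)=
\begin{cases}
\Z, & i=0 \text{ or } i=n;\\
\Z/p\,\{x^{i/k}\}, & 0<i<n \text{ and } k\mid i;\\
0, & \text{otherwise.}
\end{cases} \label{eq:groups}
\end{align}
The class $x$ induces periodicity, and the minimal period is $k$.

Moreover, $M_j$ contains closed submanifolds $M_2\subset M_3\subset\cdots\subset M_j$, where $M_s$ has the description above with $s$ in place of $j$, and each inclusion $M_{s-1}\subset M_s$ is $(\dim M_{s-1})$-connected.
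\end{theorem}

Such primes exist by Dirichlet's theorem, and one prime serves for all $j$. For example, $k=6$, $p=7$ and $j=4$ give a $4$-connected $23$-manifold. It satisfies the hypothesis $3k\leq n$ of Kennard's theorem, and its integral cohomology has minimal period $6$.

These examples are rational homology spheres. The next theorem shows that torsion is not the only reason for the failure of the conjecture.

\begin{theorem}\label{thm:free}
Let $d\in\{2,4\}$, and let $\lambda,j\geq 2$ with $\lambda j$ even. Put $k=d\lambda$ and $n=d(\lambda j-1)$. For every prime $p$ with $2p>n+3$, there is a closed $(d-1)$-connected $n$-manifold $M$ with
\begin{align}
H^*(M)\cong \Z[a,x]/(a^{\lambda}-px,\ x^j),\qquad |a|=d,\quad |x|=k. \label{eq:ring}
\end{align}
This ring is torsion-free, the class $x$ induces periodicity, and the minimal period is $k$.
\end{theorem}

The manifolds in Theorem \ref{thm:free} have the integral homology groups and the rational cohomology ring of $\CP^{n/2}$ or $\HP^{n/4}$. Combining the two theorems with Kennard's mod $2$ result, we obtain the solution of (i).

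\begin{corollary}\label{cor:periods}
A positive integer $k$ is the minimal period of the integral cohomology of closed simply connected manifolds of arbitrarily large dimension if and only if $k=1$ or $k$ is even. In each of these cases the cohomology can be taken to be torsion-free.

In particular, for no even $k\geq 6$ is there a bound $n_0(k)$ such that $k$-periodicity implies $4$-periodicity over $\Z$ in all dimensions $n\geq n_0(k)$.
\end{corollary}

\begin{remark}
The homotopy-theoretic ingredients are classical. Spaces with a polynomial generator of degree $2\lambda$, where $\lambda\mid p-1$, go back to Sullivan \cite{Sullivan}. The completed classifying spaces used for Theorem \ref{thm:torsion} belong to the family studied by Aguad\'e, Broto and Notbohm \cite{ABN}. Poincar\'e complexes with the homology of $\CP^m$ and a twisted cup product were studied by Mukai and Yamaguchi \cite{MY}. What is done here is to produce closed smooth manifolds, with periodicity over $\Z$ in the whole range of degrees and, in the first family, with the submanifolds that occur in Wilking's lemma.
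\end{remark}

\begin{remark}
We make no claim that these manifolds carry positive curvature. Theorem \ref{thm:torsion} shows that highly connected inclusions alone cannot force integral four-periodicity. The examples are consistent with Kennard's conjecture on mod $p$ periods \cite[Section 6]{Kennard}, which is not addressed here.
\end{remark}

Section \ref{sec:bundles} constructs a sequence of Poincar\'e complexes as sphere bundles over a completed classifying space. Section \ref{sec:surgery} states the results from surgery theory that we need and proves Theorem \ref{thm:torsion}. In Section \ref{sec:free} we build a complex with cohomology (\ref{eq:ring}) and prove Theorem \ref{thm:free}. Corollary \ref{cor:periods} is proved in Section \ref{sec:cor}.

\section{Sphere bundles over a completed classifying space}
\label{sec:bundles}

In this section $k=2\lambda\geq 4$ and $p\equiv 1\pmod\lambda$ is a prime. Choose $r\in(\Z/p)^{\times}$ of order $\lambda$. Put
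\[
C=\Z/p,\qquad G=C\rtimes\Z/\lambda,
\]
where a generator of $\Z/\lambda$ acts on $C$ by multiplication by $r$. Let $\chi$ be a faithful character of $C$, and let $U$ be the induced complex representation of $G$. Then
\begin{align}
U|_C=\chi\oplus\chi^{r}\oplus\cdots\oplus\chi^{r^{\lambda-1}}. \label{eq:rep}
\end{align}
We have $H^*(BC)=\Z[t]/(pt)$ with $t=c_1(\chi)$.

Let $X=BG^{\wedge}_p$ be the Bousfield--Kan $p$-completion, and let $\iota:BC\to BG\to X$ be the natural map.

\begin{lemma}\label{lem:X}
The space $X$ is simply connected. It carries a complex vector bundle $V$ of rank $\lambda$ with $\iota^*V\cong EC\times_C U$. For $x=c_\lambda(V)$ we have
\[
H^*(X)=\Z[x]/(px),\qquad \iota^*x=\pm t^{\lambda}.
\]
\end{lemma}

\begin{proof}
We use the standard properties of the $p$-completion of the classifying space of a finite group \cite[Chapter VII, \S4]{BK}. The map $BG\to X$ is a mod $p$ homology equivalence, the homotopy groups of $X$ are finite $p$-groups, and $\pi_1X$ is the largest $p$-group quotient of $G$.

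The abelianization of $G$ is $\Z/\lambda$, whose order is prime to $p$. Hence $\pi_1X=0$, and $\widetilde H^*(X)$ is the $p$-primary part of $\widetilde H^*(BG)$. By the transfer, $\iota^*$ identifies this with the invariants of $\Z/\lambda$ in $\widetilde H^*(BC)$. The action on $t^m$ is multiplication by $r^{\pm m}$, so the invariants are spanned by the positive powers of $t^\lambda$.

Completing the classifying map of $U$ gives a map $X\to BU(\lambda)^{\wedge}_p$. Consider the completion map
\[
BU(\lambda)\longrightarrow BU(\lambda)^{\wedge}_p
\]
between simply connected spaces. For a finitely generated abelian group $A$, multiplication by $p$ is invertible on the kernel and on the cokernel of $A\to A^{\wedge}_p$. Thus the homotopy groups of the fibre of the completion map are $\Z[1/p]$-modules.

The reduced integral homology of $X$ and of $BC$ is killed by $p$. So both spaces have zero reduced cohomology with coefficients in any $\Z[1/p]$-module. By obstruction theory, a map from either space to $BU(\lambda)^{\wedge}_p$ has a lift to $BU(\lambda)$, unique up to homotopy. Existence for $X$ defines $V$, and uniqueness for $BC$ gives $\iota^*V\cong EC\times_CU$.

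Finally, (\ref{eq:rep}) gives
\[
\iota^*c_\lambda(V)=r^{\lambda(\lambda-1)/2}\,t^\lambda=\pm t^\lambda,
\]
since the square of the coefficient is $1$ modulo $p$. Hence $c_\lambda(V)$ generates the invariants.
\end{proof}

For $j\geq 1$ put
\[
Y_j=S(jV),\qquad L_j=S(jU)/C .
\]
All the characters in (\ref{eq:rep}) are faithful, so $C$ acts freely on $S(jU)$ and $L_j$ is a lens space of dimension $kj-1$. The projection $EC\times_CS(jU)\to L_j$ is a homotopy equivalence. Hence the bundle map covering $\iota$ gives a map
\[
\ell_j:L_j\simeq EC\times_C S(jU)\longrightarrow Y_j .
\]
We also write $V$ and $x$ for the pullbacks of these objects to $Y_j$.

\begin{lemma}\label{lem:Y}
Let $j\geq 1$ and $n=kj-1$.
\begin{enumerate}
\item[(i)] $Y_j$ is simply connected, and its cohomology is given by the formula (\ref{eq:groups}).
\item[(ii)] $Y_j$ has the homotopy type of a finite Poincar\'e complex of dimension $n$.
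\item[(iii)] $\ell_j$ has degree one, and the stable normal bundle of $L_j$ is $\ell_j^*(-jV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $Y_j\to X$ is $S^n$ with $n\geq 3$, so $Y_j$ is simply connected. The Euler class of $jV$ is $x^j$, and the Gysin sequence reads
\[
H^{i-kj}(X)\xrightarrow{\,x^j\,}H^i(X)\longrightarrow H^i(Y_j)\longrightarrow H^{i-n}(X)\xrightarrow{\,x^j\,}H^{i+1}(X).
\]
By Lemma \ref{lem:X}, multiplication by $x^j$ is onto in all degrees $\geq kj$. Its kernel is $p\Z\subset H^0(X)$. This proves (i), and shows that integration along the fibre is an isomorphism
\begin{align}
H^n(Y_j)\xrightarrow{\ \cong\ }p\Z\subset H^0(X). \label{eq:integration}
\end{align}
Being simply connected with finitely generated total homology, $Y_j$ has the homotopy type of a finite complex.

The same sequence for the sphere bundle over $BC$, whose Euler class is $\pm t^{\lambda j}$, identifies $H^n(L_j)$ with $p\Z\subset H^0(BC)$. By naturality and (\ref{eq:integration}), $\ell_j^*$ is an isomorphism on $H^n$. Put $[Y_j]=\ell_{j*}[L_j]$. This class generates $H_n(Y_j)=\Z$, so $\ell_j$ has degree one.

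The sum of the tangent bundle of $L_j$ and a trivial real line bundle is $S(jU)\times_C jU$. By Lemma \ref{lem:X}, this is $\ell_j^*(jV)$. Thus (iii) holds.

It remains to check Poincar\'e duality. For $0<m<j$, the map
\[
\ell_j^*:H^{km}(Y_j)\longrightarrow H^{km}(L_j)
\]
is an isomorphism of groups of order $p$, because $x^m$ maps to $\pm t^{\lambda m}$. By the universal coefficient theorem, $\ell_{j*}$ is an isomorphism on $H_{km-1}$ for $0<m<j$, and these are the only nonzero homology groups of $Y_j$ in degrees strictly between $0$ and $n$. Now
\[
x^m\cap[Y_j]=\ell_{j*}\bigl(\ell_j^*x^m\cap[L_j]\bigr)\in H_{k(j-m)-1}(Y_j).
\]
Duality in $L_j$ shows that this element is a generator. Duality in degrees $0$ and $n$ is clear, so (ii) follows.
\end{proof}

\begin{lemma}\label{lem:embedding}
For $j\geq 2$, the inclusion $Y_{j-1}\subset Y_j$ is $(k(j-1)-1)$-connected. It is a Poincar\'e embedding with normal bundle $V$. More precisely,
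\begin{align}
Y_j=D(V|_{Y_{j-1}})\ \cup\ D\bigl((j-1)V|_{Y_1}\bigr), \label{eq:decomp}
\end{align}
where the two disk bundles are Poincar\'e pairs glued along their common boundary.
\end{lemma}

\begin{proof}
Put $m=k(j-1)-1$. The inclusion is a map of bundles over $X$ which on fibres is $S^m\subset S^{m+k}$. Hence $\pi_i(Y_j,Y_{j-1})\cong\pi_i(S^{m+k},S^m)$, and this vanishes for $i\leq m$.

Write a point of $Y_j$ as $(v,w)\in(j-1)V\oplus V$. The subspaces $|w|\leq|v|$ and $|v|\leq|w|$ are the two disk bundles in (\ref{eq:decomp}). They meet in $S((j-1)V)\times_XS(V)$, which is the sphere bundle of each. The bases $Y_{j-1}$ and $Y_1$ are Poincar\'e complexes by Lemma \ref{lem:Y}. So both pairs are Poincar\'e pairs, by the Thom isomorphism.
\end{proof}

\section{Some propositions from surgery and proof of Theorem \ref{thm:torsion}}
\label{sec:surgery}

We use three known results. The first is the fundamental theorem of simply connected surgery \cite[Chapter II, \S1]{Browder}.

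\begin{proposition}\label{prop:surgery}
Let $g:M\to Y$ be a normal map of degree one from a closed $n$-manifold to a finite simply connected Poincar\'e complex, with $n\geq 5$. Then $g$ is normally bordant to a homotopy equivalence in each of the following cases:
\begin{itemize}
\item $n$ is odd;
\item $n\equiv 0\pmod 4$, and $M$ and $Y$ have the same signature;
\item $n\equiv 2\pmod 4$, and the Kervaire invariant $c(g)\in\Z/2$ vanishes.
\end{itemize}
\end{proposition}

The second is the splitting theorem in codimension at least three; see \cite{BrowderEmb} and \cite[Theorems 11.3 and 12.1]{Wall}. The only obstruction is the surgery obstruction of the transverse preimage, which vanishes in the case stated.

\begin{proposition}\label{prop:split}
Let $Y'$ be a finite simply connected Poincar\'e complex of odd dimension at least $5$, and let $\xi$ be a vector bundle of real rank at least $3$ over $Y'$. Let $(W,S(\xi))$ be a finite Poincar\'e pair such that $Y=D(\xi)\cup_{S(\xi)}W$ is simply connected. Then every homotopy equivalence from a closed manifold to $Y$ is homotopic to a map $h$, transverse to $Y'$, such that $h^{-1}(Y')\to Y'$ is a homotopy equivalence.
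\end{proposition}

The third is Brown's extension of the Kervaire invariant \cite{Brown}. For a stable vector bundle $\eta$ over a complex $B$, let $\Omega_n(B;\eta)$ be the bordism group of closed $n$-manifolds with a bundle map from their stable normal bundle to $\eta$. It is the $n$th homotopy group of the Thom spectrum of $\eta$.

\begin{proposition}\label{prop:Brown}
Let $N\geq 3$ be odd. Suppose that the conjugate of $\mathrm{Sq}^{N+1}$ annihilates the mod $2$ Thom class of $\eta$. Then there is a homomorphism
\[
\kappa:\Omega_{2N}(B;\eta)\longrightarrow\Z/8
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\kappa(M)=0$ if $H^N(M;\F_2)=0$.
\item[(ii)] Let $f:Z\to B$ be a map from a finite simply connected Poincar\'e complex of dimension $2N$ with $H^N(Z;\F_2)=0$. If $g:M\to Z$ is a normal map of degree one with respect to $f^*\eta$, then $\kappa(M)=4c(g)$.
\end{enumerate}
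\end{proposition}

Here $\kappa(M)$ is the Gauss sum invariant of Brown's quadratic function $H^N(M;\F_2)\to\Z/4$, which gives (i). In (ii) the surgery kernel is all of $H^N(M;\F_2)$. On it, Brown's function is twice the quadratic form of \cite[Chapter III]{Browder}, whose Arf invariant is $c(g)$.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
By Lemma \ref{lem:Y}, $\ell_j:L_j\to Y_j$ is a normal map of degree one to a simply connected Poincar\'e complex of odd dimension $n=kj-1\geq 7$. Proposition \ref{prop:surgery} gives a closed manifold $M_j\simeq Y_j$. Its cohomology is (\ref{eq:groups}). Its reduced homology vanishes below degree $k-1$, so it is $(k-2)$-connected.

We check that $x$ induces periodicity.
\begin{itemize}
\item For $i=0$, the map (\ref{eq:periodic}) is the surjection $\Z\to\Z/p$.
\item For $0<i<n-k$, both groups vanish unless $k\mid i$. In that case the map sends the generator $x^{i/k}$ of one copy of $\Z/p$ to the generator $x^{i/k+1}$ of another.
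\item For $i=n-k$, the source is zero.
\end{itemize}
A class of degree $l$ with $0<l<k$ cannot induce periodicity, since it would give a surjection from $H^{k-l}(M_j)=0$ onto $H^k(M_j)=\Z/p$. So the minimal period is $k$.

Finally, suppose that $3\leq s\leq j$ and that $M_s\simeq Y_s$ has been constructed. The complex $Y_{s-1}$ is simply connected, of odd dimension at least $7$, and $V$ has real rank $k\geq 4$. Apply Proposition \ref{prop:split} to a finite model of the decomposition (\ref{eq:decomp}) of $Y_s$. We obtain a closed submanifold $M_{s-1}\subset M_s$ whose inclusion corresponds, under homotopy equivalences, to $Y_{s-1}\subset Y_s$. By Lemma \ref{lem:embedding}, this inclusion is $(\dim M_{s-1})$-connected. Descending induction on $s$ completes the proof.
\end{proof}

\section{The complex $Z$ and proof of Theorem \ref{thm:free}}
\label{sec:free}

In this section $d,\lambda,j,k,n$ and $p$ are as in Theorem \ref{thm:free}. Put $N=\lambda j-1$, so that $N\geq 3$ is odd and $n=dN$. Let $P^m$ denote $\CP^m$ if $d=2$ and $\HP^m$ if $d=4$. Let $a$ generate $H^d(P^\infty)$, and let $A$ be the ring in (\ref{eq:ring}).

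\begin{lemma}\label{lem:ring}
The ring $A$ is torsion-free and satisfies Poincar\'e duality in dimension $n$. The class $x$ induces periodicity, and the minimal period is $k$.
\end{lemma}

\begin{proof}
The monomials $a^ux^v$, with $0\leq u<\lambda$ and $0\leq v<j$, form a basis of $A$. There is exactly one in each of the degrees $0,d,2d,\dots,n$. The product of $a^ux^v$ with $a^{\lambda-1-u}x^{j-1-v}$ is the basis element of degree $n$, which proves duality.

For $0\leq i\leq n-k$, multiplication by $x$ maps the basis of $A^i$ bijectively onto the basis of $A^{i+k}$. Hence $x$ induces periodicity.

Let $y\in A^l$ with $0<l<k$. Then $y$ and all elements of $A^{k-l}$ are polynomials in $a$. Therefore $y\cdot A^{k-l}\subset\Z a^\lambda=pA^k$, and $y$ does not induce periodicity.
\end{proof}

We realize $A$ by making $a^\lambda$ divisible by $p$ in a universal way. Let $x$ denote the fundamental class of $K(\Z,k)$, and define $F$ by the homotopy fibration
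\begin{align}
F\longrightarrow P^\infty\times K(\Z,k)\xrightarrow{\ a^\lambda-px\ }K(\Z,k). \label{eq:F}
\end{align}

\begin{lemma}\label{lem:Z}
There are a $(d-1)$-connected Poincar\'e complex $Z$, with one cell in each of the dimensions $0,d,\dots,n$ and with $H^*(Z)\cong A$, and a map $f:Z\to P^N$ of degree $p^{j-1}$ which is an isomorphism on homology with coefficients in $\Z[1/p]$.
\end{lemma}

\begin{proof}
The projection $F\to P^\infty$ has homotopy fibre $K(\Z/p,k-1)$. So $F$ is simply connected and of finite type, and the projection is a $\Z[1/p]$-homology equivalence. Since $a^\lambda=px$ in $H^*(F)$, there is a ring homomorphism
\[
\varphi:\Z[a,x]/(a^\lambda-px)\longrightarrow H^*(F),
\]
and it is an isomorphism after inverting $p$.

Next we localize at $p$. For $m\geq 3$, the ring $H^*(K(\Z,m);\Z_{(p)})$ is the free graded commutative algebra on the fundamental class in degrees less than $m+2p-1$ \cite{Cartan}. Since $2p>n+3$, this description holds through degree $n+3$ for both $m=k-1$ and $m=k$.

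Consider the Serre spectral sequence of
\[
K(\Z,k-1)\longrightarrow F\longrightarrow P^\infty\times K(\Z,k).
\]
In this range of degrees its $E_2$-term is $\Z_{(p)}[a,x]\otimes\Lambda(e)$, where $|e|=k-1$. By (\ref{eq:F}), $e$ transgresses to $\pm(a^\lambda-px)$, which is not a zero divisor. Hence $\varphi\otimes\Z_{(p)}$ is an isomorphism through degree $n+1$. So $\varphi$ itself is an isomorphism through degree $n+1$.

It follows that, for $i\leq n$, the group $H_i(F)$ is $\Z$ if $d\mid i$ and is zero otherwise. Let $Z\to F$ be the $n$th stage of a homology decomposition. It is an isomorphism on $H_i$ for $i\leq n$, and $Z$ is a simply connected complex with one cell in each of the dimensions $0,d,\dots,n$. In $\Z[a,x]/(a^\lambda-px)$ the ideal of elements of degree greater than $n$ is $(x^j)$. Thus $H^*(Z)\cong A$, and $Z$ is a Poincar\'e complex by Lemma \ref{lem:ring}.

By cellular approximation, the composite $Z\to F\to P^\infty$ deforms to a map $f:Z\to P^N$. It is a $\Z[1/p]$-homology equivalence, and
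\[
f^*(a^N)=a^{\lambda j-1}=p^{j-1}\,a^{\lambda-1}x^{j-1}.
\]
So $f$ has degree $p^{j-1}$.
\end{proof}

Let $\nu$ be the stable normal bundle of $P^N$. The identity map defines a class $[P^N]\in\Omega_n(P^N;\nu)$.

\begin{lemma}\label{lem:normal}
There is a normal map $g:M'\to Z$ of degree one, with respect to $f^*\nu$, such that
\begin{align}
f_*[M']=p^{j-1}[P^N]\quad\text{in }\Omega_n(P^N;\nu). \label{eq:bordism}
\end{align}
\end{lemma}

\begin{proof}
Consider the commutative square
\[
\begin{array}{ccc}
\Omega_n(Z;f^*\nu) & \xrightarrow{\ f_*\ } & \Omega_n(P^N;\nu)\\[3pt]
\downarrow & & \downarrow\\[3pt]
H_n(Z)=\Z & \xrightarrow{\ p^{j-1}\ } & H_n(P^N)=\Z .
\end{array}
\]
The vertical maps take the degree. They are the Hurewicz homomorphisms of the two Thom spectra.

By Lemma \ref{lem:Z} and the Thom isomorphism, the map of Thom spectra is an equivalence after inverting $p$. Hence so is $f_*$.

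The stable stems $\pi_i^s$ have no $p$-torsion for $0<i<2p-3$ \cite{Serre}. Therefore the Hurewicz homomorphism of a connective spectrum is a $p$-local isomorphism in degrees less than $2p-3$. Since $n<2p-3$, both vertical maps are $p$-local isomorphisms.

Consequently the cokernel of $f_*$ is $\Z/p^{j-1}$, and $p^{j-1}[P^N]$ has a preimage $[M']$. The square shows that this preimage has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We show that the normal map $g$ of Lemma \ref{lem:normal} satisfies the hypothesis of Proposition \ref{prop:surgery}. Note that $n\geq 6$. Since $N$ is odd, $n/2$ is not divisible by $d$. So $Z$ and $P^N$ have no cohomology in degree $n/2$, with any coefficients.

Suppose that $d=4$. Then $Z$ and $P^N$ have signature zero. By (\ref{eq:bordism}),
\[
\operatorname{sign}(M')=p^{j-1}\operatorname{sign}(P^N)=0=\operatorname{sign}(Z).
\]

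Suppose that $d=2$, so that $n=2N\equiv 2\pmod 4$. The conjugate of $\mathrm{Sq}^{N+1}$ acts on the Thom class of $\nu$ as multiplication by the Wu class $v_{N+1}(\CP^N)$. This class is zero, because its degree exceeds half the dimension. Apply Proposition \ref{prop:Brown} with $(B,\eta)=(\CP^N,\nu)$. Together with (\ref{eq:bordism}), it gives
\[
4c(g)=\kappa(f_*[M'])=p^{j-1}\kappa(\CP^N)=0\quad\text{in }\Z/8 .
\]
Hence $c(g)=0$.

In both cases there is a closed manifold $M\simeq Z$. Lemmas \ref{lem:ring} and \ref{lem:Z} show that it has all the stated properties.
\end{proof}

\section{Proof of Corollary \ref{cor:periods}}
\label{sec:cor}

It remains to exclude odd periods. This is a consequence of Kennard's mod $2$ periodicity theorem and his lemma on factors of a class inducing periodicity \cite[Section 1]{Kennard}. We use them in the following form.

\begin{proposition}\label{prop:Kennard}
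Suppose that a nonzero class of degree $k$ induces periodicity in $H^*(M;\F_2)$, and that $3k\leq\dim M$. Then the least degree of a nonzero class inducing periodicity is a power of $2$ dividing $k$.
\end{proposition}

\begin{lemma}\label{lem:odd}
Let $M$ be a closed simply connected $n$-manifold. If $x\in H^k(M)$ induces periodicity, where $k$ is odd and $3k\leq n$, then $M$ is a homotopy sphere.
\end{lemma}

\begin{proof}
Since $k$ is odd, $2x^2=0$. Multiplication by $x$ is injective on $H^k(M)$, so $2x=0$. Also, $x$ generates $H^k(M)$.

We claim that the mod $2$ reduction $\bar x$ induces periodicity. Write $A[2]$ for the subgroup of an abelian group $A$ annihilated by $2$, and consider the exact sequences
\[
0\longrightarrow H^i(M)/2\longrightarrow H^i(M;\F_2)\longrightarrow H^{i+1}(M)[2]\longrightarrow 0,
\]
which are compatible with multiplication by $x$. Let $0\leq i<n-k$.
\begin{itemize}
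\item On the left-hand terms, multiplication by $x$ is surjective.
\item On the right-hand terms it is bijective if $i+1<n-k$. If $i+1=n-k$, its target is $H^n(M)[2]=0$.
\end{itemize}
So multiplication by $\bar x$ from $H^i(M;\F_2)$ is surjective for $0\leq i<n-k$. Poincar\'e duality over $\F_2$ then gives injectivity for $0<i\leq n-k$. This proves the claim.

If $\bar x\neq 0$, Proposition \ref{prop:Kennard} gives a nonzero class in $H^1(M;\F_2)$, which is impossible. Hence $x\in 2H^k(M)=0$.

Thus the zero class induces periodicity. Surjectivity gives $H^i(M)=0$ for $k\leq i<n$, and injectivity gives $H^i(M)=0$ for $0<i\leq n-k$. These ranges cover all degrees strictly between $0$ and $n$. So $M$ is a simply connected homology sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periods}]
By Lemma \ref{lem:odd}, an odd minimal period $k$ in a dimension $n\geq 3k$ must be $1$. Spheres have minimal period $1$, and $\CP^m$ has minimal period $2$ for $m\geq 2$. For even $k\geq 4$, apply Theorem \ref{thm:free} with $d=2$, $\lambda=k/2$ and arbitrarily large even $j$. All these examples have torsion-free cohomology. When $k\geq 6$, their minimal period exceeds $4$, so they are not $4$-periodic.
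\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, On the non-existence of elements of Hopf invariant one, Ann. of Math. 72 (1960), 20--104.

\bibitem{ABN} J. Aguad\'e, C. Broto and D. Notbohm, Homotopy classification of spaces with interesting cohomology and a conjecture of Cooke, Part I, Topology 33 (1994), 455--492.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, Homotopy Limits, Completions and Localizations, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BrowderEmb} W. Browder, Embedding smooth manifolds, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 712--719.

\bibitem{Browder} W. Browder, Surgery on Simply-Connected Manifolds, Springer, 1972.

\bibitem{Brown} E.~H. Brown, Jr., Generalizations of the Kervaire invariant, Ann. of Math. 95 (1972), 368--383.

\bibitem{Cartan} H. Cartan, Alg\`ebres d'Eilenberg--MacLane et homotopie, S\'eminaire Henri Cartan 7, 1954/55.

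\bibitem{Grove} K. Grove, Developments around positive sectional curvature, Surveys in Differential Geometry XIII, International Press, 2009.

\bibitem{HK} J.~R. Harper and L. Kennard, Extending Adams' theorem from singly generated to periodic cohomology, arXiv:2412.16340.

\bibitem{Kennard} L. Kennard, On the Hopf conjecture with symmetry, Geom. Topol. 17 (2013), 563--593.

\bibitem{KMN} L. Kennard, L. Mouill\'e and J. Nienhaus, On Hopf's conjecture and positive second intermediate Ricci curvature, arXiv:2507.16936.

\bibitem{MY} J. Mukai and K. Yamaguchi, Homotopy classification of twisted complex projective spaces of dimension 4, J. Math. Soc. Japan 57 (2005), 461--489.

\bibitem{Nienhaus} J. Nienhaus, An improved four-periodicity theorem and a conjecture of Hopf with symmetry, arXiv:2211.13151.

\bibitem{NW} J. Nienhaus and D. Wulle, The Hopf conjecture with $T^3$-symmetry, arXiv:2610.22173.

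\bibitem{Serre} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens, Ann. of Math. 58 (1953), 258--294.

\bibitem{Sullivan} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, Ann. of Math. 100 (1974), 1--79.

\bibitem{Wall} C.~T.~C. Wall, Surgery on Compact Manifolds, second edition, Amer. Math. Soc., 1999.

\bibitem{Wilking} B. Wilking, Torus actions on manifolds of positive sectional curvature, Acta Math. 191 (2003), 259--297.

\bibitem{Ziller} W. Ziller, Riemannian manifolds with positive sectional curvature, in: Geometry of Manifolds with Non-negative Sectional Curvature, Lecture Notes in Math. 2110, Springer, 2014.

\end{thebibliography}

\end{document}
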